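\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assum}[Thm]{Assumption}
\newtheorem*{Not}{Notations}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness in convex domains]{Uniqueness for the Brezis-Nirenberg and Lane-Emden problems in convex domains. The nearly critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u=u^{p-1}+\varepsilon u^{q-1},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is a smooth bounded convex domain, $N\ge3$, $p\le 2^*=\frac{2N}{N-2}$, $\varepsilon\geq0$ and $\max\{2,\frac4{N-2}\}<q<2^*$. Normalizing the inradius to be one, we prove that there is exactly one solution, and that it is nondegenerate, as soon as $0<2^*-p+\varepsilon<\delta(N,q)$. Nothing is assumed about symmetry, the Robin function or the energy of the solutions, and $\delta$ does not depend on the domain. In particular, in each dimension $N\ge3$, Dancer's uniqueness conjecture for the Lane-Emden equation in smooth convex domains is true for a whole interval of exponents below the critical one. We also show that the Hessian of the Robin function of such a domain is positive definite.
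\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the problem
\begin{equation}\label{P}\tag{$P_{p,\varepsilon}$}
\begin{cases}
-\Delta u=u^{p-1}+\varepsilon u^{q-1},\quad u>0,&\text{in }\Omega,\\
\quad\ \ u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a smooth bounded domain in $\R^N$, $N\ge3$, $2\le q<p\le2^*:=\frac{2N}{N-2}$ and $\varepsilon\ge0$. For $p=2^*$ this is the Brezis-Nirenberg problem, and for $\varepsilon=0$ it is the Lane-Emden problem.

Brezis and Nirenberg \cite{BN} showed that $(P_{2^*,\varepsilon})$ has a least energy solution for small $\varepsilon>0$ if $q>\frac4{N-2}$. In a star-shaped domain $(P_{2^*,0})$ has no solution, so these solutions blow up as $\varepsilon\to0$. To describe where, write the Dirichlet Green's function of $-\Delta$ as
\[
G(x,y)=S(x-y)-H(x,y),\qquad S(x)=\frac1{(N-2)\omega_N|x|^{N-2}},
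\]
where $\omega_N$ is the area of the unit sphere, and let $R(x):=H(x,x)$ be the Robin function. The blow-up point is a critical point of $R$. This is due to Han \cite{Han} and Rey \cite{Rey1,Rey2} for $q=2$ and for the nearly critical Lane-Emden problem, and to Gao and Ma \cite{GM1} for $q>2$.

The basic question about these problems in a convex domain is whether the solution is unique. For the Lane-Emden problem, uniqueness in every bounded convex domain is a well-known conjecture, usually attributed to Dancer \cite{Da}. In the plane it was recently proved by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} for smooth domains, and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} for general ones. For $N\ge3$, uniqueness is known in balls \cite{GNN}, in domains close to a ball \cite{Zou}, and for $p$ close to $2$ \cite{Lin}. Grossi \cite{Gr1} proved it for $p$ close to $2^*$ in domains which are symmetric and convex in $N$ orthogonal directions. In the last two results the range of $p$ depends on $\Omega$.

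For the Brezis-Nirenberg problem with small $\varepsilon$, the known results rely on the same symmetry, or on the nondegeneracy of the blow-up points. For $q=2$ we refer to Glangetas \cite{Gl}, Cerqueti \cite{Ce} and Cao, Luo and Peng \cite{CLP}; see also \cite{BLR,HLWW} for related blow-up analysis. For $q>2$, Gao and Ma \cite{GM1} proved that least energy solutions with a given blow-up point coincide in two cases: when $N\ge5$ and $\Omega$ has the above symmetry, and when $N\ge4$, $q\ge\frac{N+2}{N-2}$ and the point is a nondegenerate critical point of $R$. They treat multi-peak solutions in \cite{GM2}. In a fixed convex domain, Grossi and Takahashi \cite{GT} excluded blow-up at several points for a number of nearly critical problems.

Our first result holds for all solutions in all smooth convex domains, with a threshold that is independent of the shape of the domain. Let $r_\Omega$ denote the inradius of $\Omega$.

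\begin{Thm}\label{T1}
Let $N\ge3$ and $q\in(\max\{2,\frac4{N-2}\},2^*)$. There is $\delta=\delta(N,q)>0$ with the following property. If $\Omega\subset\R^N$ is a smooth bounded convex domain, $q<p\le2^*$, $\varepsilon\ge0$ and
\begin{equation}\label{small}
0<(2^*-p)+\varepsilon\, r_\Omega^{\frac{2(p-q)}{p-2}}<\delta,
\end{equation}
then \eqref{P} has exactly one solution. The same is true for $q=2$ and $N\ge5$, with $\delta$ depending only on $N$ and on an upper bound for $\operatorname{diam}(\Omega)/r_\Omega$.
\end{Thm}

The case $\varepsilon=0$ proves Dancer's conjecture, for smooth domains, on an interval of exponents.

\begin{Cor}\label{C1}
For every $N\ge3$ there is $\delta_N>0$ such that, for every $p\in(2^*-\delta_N,2^*)$ and every smooth bounded convex domain $\Omega\subset\R^N$, the equation $-\Delta u=u^{p-1}$ has exactly one positive solution in $\Omega$ which vanishes on $\partial\Omega$.
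\end{Cor}

Our other two results concern nondegeneracy.

\begin{Thm}\label{T2}
The constant $\delta$ in Theorem \ref{T1} can be chosen so that the solution $u$ is nondegenerate: the equation
\begin{equation}\label{lin}
-\Delta\phi=(p-1)u^{p-2}\phi+\varepsilon(q-1)u^{q-2}\phi,\qquad\phi\in H^1_0(\Omega),
\end{equation}
has only the solution $\phi=0$.
\end{Thm}

\begin{Thm}\label{T3}
In a smooth bounded convex domain of $\R^N$, $N\ge3$, the Hessian of $R$ is positive definite at every point. Hence $R$ has exactly one critical point, and it is a nondegenerate minimum.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item To our knowledge, for $N\ge3$ there was no exponent for which uniqueness was known in all smooth convex domains. A threshold depending on $\Omega$ does not provide one.
\item Strict convexity of $R$ for $N\geq3$ is due to Cardaliaguet and Tahraoui \cite{CT}. Nondegeneracy of its critical point was proved by Caffarelli and Friedman \cite{CF} in the plane and by Grossi \cite{Gr2} under symmetry. Theorem \ref{T3} shows that this hypothesis of \cite{Gl,GM1} always holds in convex domains.
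\item The condition on $q$ is needed when $N=3$: for $q\le4$, $p=2^*$ and small $\varepsilon$ there is no solution \cite{BN}. We do not treat $N=4$, $q=2$. Our constant $\delta$ is not explicit, and we do not prove Dancer's conjecture for the remaining exponents.
\end{enumerate}
\end{Rem}

\begin{Rem}
Convex domains of inradius one can degenerate to cylinders and slabs. A solution could then contain arbitrarily many bubbles, together with parts that do not concentrate. The forces on the bubbles can be exponentially small in the length of the domain, and so far smaller than the errors in the usual expansions. We use two arguments which are not affected by this.
\begin{enumerate}
\item The reduced energy of one bubble is differentiated twice, exactly, along translations and dilations. The main terms are a Dirichlet integral and a curvature integral, both nonnegative, and the errors are small relative to them. The computation is a second domain variation in the tradition of Garabedian and Schiffer \cite{GS}. Its boundary term is of the type used by Levine and Weinberger \cite{LW}.
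\item An arbitrary solution is written as a combination of exact one-bubble profiles plus a nonnegative superharmonic function. In the Poho\v{z}aev identity all cross terms are then nonnegative, and the errors are small relative to their sum. Centering this identity near the minimum of $R$ follows an idea of \cite{GT}.
\end{enumerate}
The profiles come from a variant of the reduction in \cite{Rey2,BLR}. The local blow-up analysis follows Schoen's point selection and the moving spheres argument of Li and Zhang \cite{LZ}.
\end{Rem}

Section \ref{S2} constructs the profiles and describes arbitrary solutions. Uniqueness is proved in Section \ref{S3} and nondegeneracy in Section \ref{S4}. The Appendix contains the linear estimates and identities that we use.

\begin{Not}
We put $\beta=\frac{N-2}2$, $\tau=2^*-p$, $\gamma=\frac{2(p-q)}{p-2}$, $\gamma_0=N-\beta q$, and
\[
f(s)=s^{p-1}+\varepsilon s^{q-1},\quad F(s)=\int_0^sf,\quad
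\Gamma(s)=NF(s)-\beta sf(s)=\frac{\beta\tau}ps^p+\frac{\gamma_0\varepsilon}qs^q.
\]
The standard bubble is $U(y)=(N(N-2))^{\beta/2}(1+|y|^2)^{-\beta}$. It solves $-\Delta U=U^{2^*-1}$, and $U/S\to c_N:=\int_{\R^N}U^{2^*-1}$ at infinity. Let $Z_0=y\cdot\nabla U+\beta U$ and $Z_l=\partial_lU$ for $1\le l\le N$. We fix $\chi_0,\dots,\chi_N\in C_c^\infty(B_1)$ with
\[
\int\chi_lU=0,\qquad\int\chi_lZ_m=\delta_{lm}.
\]
We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\nu$ for the outer normal. The letters $c,C$ denote positive constants, and $a\sim b$ means $cb\le a\le Cb$.
\end{Not}

\section{Asymptotic behavior}\label{S2}

The substitution $u\mapsto r_\Omega^{2/(p-2)}u(r_\Omega\,\cdot)$ makes the inradius one and replaces $\varepsilon$ by $\varepsilon r_\Omega^\gamma$. It therefore suffices to prove existence, uniqueness and nondegeneracy for large $n$ in the following situation.

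\begin{Assum}\label{A}
$N\geq3$ and $q\in[2,2^*)$ are fixed, with $q>\frac4{N-2}$. The $\Omega_n$ are smooth bounded convex domains of inradius one, $\tau_n,\varepsilon_n\ge0$, and $0<\tau_n+\varepsilon_n\to0$. If $q=2$, the diameters of the $\Omega_n$ are bounded.
\end{Assum}

We drop the index $n$. Constants do not depend on $n$, the symbol $o(\cdot)$ refers to $n\to\infty$, and all assertions are made for large $n$. Note that
\begin{equation}\label{gamma}
d\le1,\qquad\gamma\le2,\qquad\gamma\to\gamma_0\in(0,N-2).
\end{equation}
A sequence of pairs $(\xi,\mu)\in\Omega\times(0,\infty)$ is called \emph{concentrated} if $\mu/d(\xi)\to0$. Our estimates are proved for arbitrary sequences. By choosing a worst member for each $n$, they then hold uniformly over any families that satisfy the hypotheses uniformly.

\subsection{One-bubble profiles}
Let $(\xi,\mu)$ be concentrated, and set
\[
A=\mu^{-\frac2{p-2}},\qquad\Lambda=A\mu^{N-2},\qquad\tilde u(y)=A^{-1}u(\xi+\mu y),\qquad\tilde\Omega=\mu^{-1}(\Omega-\xi).
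\]
In these variables $f$ becomes $\tilde f(s)=s^{p-1}+\varepsilon\mu^\gamma s^{q-1}$. Let $\mathcal G$ be the Green operator of $\tilde\Omega$, let $g(y)=\mu^{N-2}G(\xi+\mu y,\xi)$ be its Green's function with pole $0$, and put
\[
w=\min\{g,1\},\qquad V_1=w^{p-2},\qquad V_2=\varepsilon\mu^\gamma w^{q-2},\qquad V=V_1+V_2.
\]

\begin{Lem}\label{tail}
For $L\ge1$, the function $V^L:=V_1\one_{\{|y|>L\}}+V_2$ satisfies
\begin{gather}
V^L\le C(L^{-1}+\varepsilon)|y|^{-2}e^{-c\mu|y|},\qquad
\sup_y\int_{\tilde\Omega}\frac{V^L(z)}{|y-z|^{N-2}}\,dz\le C(L^{-1}+\varepsilon),\label{t1}\\
\mathcal G\big[Vw\one_{\{|y|>L\}}\big]\le C(L^{-1}+\varepsilon)\,w.\label{t2}
\end{gather}
\end{Lem}

\begin{proof}
By Lemma \ref{green}, $w\le C(1+|y|)^{2-N}e^{-c\mu|y|}$. We have $(N-2)(p-2)\to4$ and $(N-2)(q-2)=2(2-\gamma_0)$. Hence, for a small fixed $\sigma>0$,
\[
V_1\le C(1+|y|)^{-3}e^{-c\mu|y|}w^\sigma,\qquad
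V_2\le C\varepsilon\mu^\gamma|y|^{\gamma-2}e^{-c\mu|y|}w^\sigma,
\]
where the last factor $w^\sigma$ is omitted if $q=2$. This gives \eqref{t1}.

Lemma \ref{green} also gives $-y\cdot\nabla g\ge(N-2)g$. The function $\Phi(s)=s(1+s^\sigma)^{-1/\sigma}$ is increasing and concave. So $\Phi(g)\le w$ is superharmonic, and
\[
-\Delta\Phi(g)=-\Phi''(g)|\nabla g|^2\ge c|y|^{-2}w^{1+\sigma}\quad\text{for }|y|\ge1.
\]
The maximum principle now gives \eqref{t2}, except for the part $V_2$ when $q=2$. In that case $N\ge5$, $\mu|y|\le C$, $V_2\le C\varepsilon\mu/|y|$ and $-\Delta(|y|g)\ge(N-3)g/|y|$. Thus $\mathcal G[V_2w\one_{\{|y|>1\}}]\le C\varepsilon\mu|y|g\le C\varepsilon g$. The left side is harmonic in $B_1$, so it is also at most $C\varepsilon$.
\end{proof}

Put $W=Ug/S$. Then $W\sim w$, and $W\to U$ locally uniformly.

\begin{Prop}\label{profile}
There are a function $u=u_{\xi,\mu}$ and a vector $k=k(\xi,\mu)\in\R^{N+1}$, of class $C^1$ in $(\xi,\mu)$, such that
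\begin{equation}\label{prof}
-\Delta\tilde u=\tilde f(\tilde u)+\sum_{l=0}^Nk_l\chi_l\ \text{ in }\tilde\Omega,\qquad
\tilde u=0\ \text{ on }\partial\tilde\Omega,\qquad\int\chi_l\tilde u=0\quad(0\le l\le N).
\end{equation}
Moreover $k=o(1)$ and $\tilde u=(1+o(1))W$ uniformly in $\tilde\Omega$. In particular $u_{\xi,\mu}$ is positive and superharmonic.
\end{Prop}

\begin{proof}
We use the norm $\|\phi\|_w=\|\phi/w\|_{L^\infty}$. Let $\varrho_L=U^{2^*-1}\one_{B_L}$. For fixed $L$ we have $\mathcal G\varrho_L=(1+o(1))(S*\varrho_L)g/S$ uniformly. Indeed, outside $B_L$ both $\mathcal G\varrho_L$ and $(S*\varrho_L)g/S$ equal $g\int\varrho_L$, and inside $B_L$ the regular part of the Green's function tends to zero. Also $S*\varrho_L=(1+O(L^{-2}))U$ on $\R^N$. Using \eqref{t2} and letting $L\to\infty$ after $n\to\infty$, we get
\[
\|W-\mathcal G\tilde f(W)\|_w=o(1).
\]

The operator
\begin{equation}\label{border}
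(\phi,k)\longmapsto\Big(\phi-\mathcal G\Big[\tilde f'(W)\phi+\sum k_l\chi_l\Big],\ \Big(\int\chi_l\phi\Big)_l\Big)
\end{equation}
is a compact perturbation of the identity. We claim that its inverse is uniformly bounded. Otherwise there are $(\phi,k)$ with $\|\phi\|_w+|k|=1$ whose images tend to zero. A subsequence converges locally uniformly, and by \eqref{t1} and Lemma \ref{kernel} the limit is $(0,0)$. Then \eqref{t2} gives $\|\phi\|_w\le C_L\sup_{B_L}|\phi|+C/L+o(1)$, a contradiction for large $L$.

For small $\|\phi\|_w$ we have $|\tilde f'(W+\phi)-\tilde f'(W)|\le C\|\phi\|_wV$. The contraction principle gives a solution $\tilde u=W+\phi$ with $\|\phi\|_w+|k|=o(1)$, unique in a ball of fixed radius. The operator \eqref{border} remains invertible with $\tilde u$ in place of $W$. The implicit function theorem in $C^1(\overline\Omega)$ gives the dependence on $(\xi,\mu)$.
\end{proof}

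By Schauder estimates, $u_{\xi,\mu}\in C^3(\overline\Omega)$, and its first derivatives in $(\xi,\mu)$ belong to $C^2(\overline\Omega)$.

\subsection{Asymptotic behavior of the reduced energy}
For $u=u_{\xi,\mu}$ and $P\in\Omega$, define
\[
E(\xi,\mu)=\int_\Omega\frac12|\nabla u|^2-F(u),\qquad
I_P(\xi,\mu)=\frac12\int_{\partial\Omega}|\nabla u|^2(x-P)\cdot\nu.
\]
To a vector field $X(x)=e+ax$, with $e\in\R^N$ and $a\in\R$, we associate
\[
D_X=X(\xi)\cdot\nabla_\xi+a\mu\partial_\mu,\qquad T_Xu=X\cdot\nabla u+a\beta u,\qquad v=D_Xu+T_Xu.
\]
Write $\chi_l^{\xi,\mu}(x)=\chi_l((x-\xi)/\mu)$. This function is annihilated by $D_X+X\cdot\nabla$. Differentiating \eqref{prof} therefore gives, for some constants $k_l'$,
\begin{equation}\label{veq}
-\Delta v=f'(u)v+a\Gamma'(u)+\sum k_l'\chi_l^{\xi,\mu},\qquad
\int\chi_l^{\xi,\mu}v=0,\qquad v=X\cdot\nabla u\ \text{ on }\partial\Omega.
\end{equation}
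Since $-\Delta u-f(u)$ is orthogonal to $v$, the Poho\v{z}aev identity \eqref{poh} gives the exact formula
\begin{equation}\label{DE}
D_XE=-\int_\Omega(-\Delta u-f(u))T_Xu=\frac12\int_{\partial\Omega}|\nabla u|^2X\cdot\nu-a\int_\Omega\Gamma(u).
\end{equation}
In particular,
\begin{equation}\label{DE2}
\mu\partial_\mu E=I_\xi-\int_\Omega\Gamma(u),\qquad(\xi-P)\cdot\nabla_\xi E=I_P-I_\xi.
\end{equation}
The first equality in \eqref{DE} and the choice of the $\chi_l$ also give
\begin{equation}\label{mult}
\mu\partial_\mu E=-A\Lambda\big(k_0+o(|k|)\big),\qquad\mu\partial_{\xi_l}E=-A\Lambda\big(k_l+o(|k|)\big).
\end{equation}
Hence $u_{\xi,\mu}$ solves \eqref{P} if and only if $(\xi,\mu)$ is a critical point of $E$.

By Proposition \ref{profile}, $|\nabla u|=(c_N+o(1))\Lambda|\nabla G(\cdot,\xi)|$ uniformly on $\partial\Omega$. The weight $(x-P)\cdot\nu$ is positive, so \eqref{BP} gives, uniformly in $P\in\Omega$,
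\begin{equation}\label{IP}
I_P=(1+o(1))\beta c_N^2\Lambda^2\Big(R(\xi)+\frac{(\xi-P)\cdot\nabla R(\xi)}{N-2}\Big).
\end{equation}
Under Assumption \ref{A} we have $U\in L^q(\R^N)$. By dominated convergence,
\begin{equation}\label{Gam}
\int_\Omega\Gamma(u)=(1+o(1))\beta c_N^2\Lambda^2h(\mu),\qquad h(\mu):=\mu^{2-N}(c_1\tau+c_2\varepsilon\mu^\gamma),
\end{equation}
where $c_1,c_2>0$ depend only on $N$ and $q$. By \eqref{gamma}, $h$ decreases from $\infty$ to $0$, and $-\mu h'/h\sim1$.

Let $R_0=\min_\Omega R$. By Lemma \ref{green}, $R_0\sim1$. We call $(\xi,\mu)$ \emph{balanced} if
\[
R(\xi)=(1+o(1))R_0\qquad\text{and}\qquad h(\mu)=(1+o(1))R_0.
\]
Such a pair has $d(\xi)\ge c$ and $\mu\to0$, so it is concentrated. The function $R$ is convex, by \cite{CT} or by Theorem \ref{T3}, whose proof is independent of this section. Thus the segment joining two balanced pairs consists of balanced pairs. The ratio of their scales tends to one.

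\begin{Lem}\label{exist}
$E$ has a balanced critical point $(P,\mu_P)$.
\end{Lem}

\begin{proof}
Fix a small $\theta>0$ and minimize $E$ on the compact convex set
\[
\{R(\xi)\le(1+\theta)R_0,\ \ |h(\mu)-R_0|\le2\theta R_0\}.
\]
By \eqref{DE2}, \eqref{IP} and \eqref{Gam}, $\partial_\mu E<0$ at the smallest value of $\mu$, and $\partial_\mu E>0$ at the largest. Let $R(P_0)=R_0$. If $R(\xi)=(1+\theta)R_0$, then $(\xi-P_0)\cdot\nabla R(\xi)\ge\theta R_0$, so $(\xi-P_0)\cdot\nabla_\xi E=I_{P_0}-I_\xi>0$. The minimum is therefore interior. Now let $\theta\to0$ slowly.
\end{proof}

From now on $(P,\mu_P)$ denotes this critical point. The function $u_{P,\mu_P}$ solves \eqref{P}.

\subsection{Asymptotic behavior of an arbitrary solution}
Let $u$ be any solution of \eqref{P}. We call a concentrated pair $(\xi,\mu)$ a \emph{bubble} of $u$ if $\tilde u\to U$ in $C^2_{loc}(\R^N)$ and $\int\chi_l\tilde u=0$ for all $l$.

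Bubbles are found by point selection. Suppose that $\rho\le d(x)/2$ and $\rho\,u(x)^{(p-2)/2}\to\infty$. Maximize $(\rho-|z-x|)u(z)^{(p-2)/2}$ over $B(x,\rho)$, and rescale at a maximum point $z$ with $\mu=u(z)^{-(p-2)/2}$. The rescaled functions are bounded on expanding balls, so a subsequence converges to a positive solution of $-\Delta v=v^{2^*-1}$ in $\R^N$. By \cite{CGS}, every such solution is a translated and rescaled copy of $U$. We recenter, and impose the orthogonality conditions by the inverse function theorem. This gives a bubble with
\begin{equation}\label{select}
\xi\in B(x,\rho),\qquad\mu=o(\rho).
\end{equation}

\begin{Lem}\label{upper}
There is $\kappa=\kappa(N)\in(0,\frac1{100})$ such that every bubble of $u$ satisfies $\tilde u(y)\le CU(y)$ for $|y|\le5\kappa d(\xi)/\mu$.
\end{Lem}

\begin{proof}
\textbf{Step 1.} If $D\to\infty$ and $D\le d(\xi)/(2\mu)$, then
\begin{equation}\label{min}
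\min_{|y|=D}\tilde u/U\le1+o(1).
\end{equation}
We argue as in \cite{LZ}. Let $\tilde u_\lambda(y)=(\lambda/|y|)^{N-2}\tilde u(\lambda^2y/|y|^2)$. If \eqref{min} fails, there is a fixed $\lambda_1>1$ such that, along a subsequence, $\tilde u_\lambda<\tilde u$ on $\partial B_D$ for all $\lambda\le\lambda_1$. Since $\tilde f(s)/s^{2^*-1}$ is nonincreasing, $-\Delta\tilde u_\lambda\le\tilde f(\tilde u_\lambda)$ for $|y|\ge\lambda$.

The inequality $\tilde u_\lambda\le\tilde u$ in $B_D\setminus B_\lambda$ holds for small $\lambda$, because $\tilde u$ is positive and $C^1$. Whenever it holds with $\lambda\le\lambda_1$, the function $\tilde u-\tilde u_\lambda$ is superharmonic in the annulus and positive on $\partial B_D$. By the strong maximum principle and Hopf's lemma, the inequality persists for nearby $\lambda$. So it holds for $\lambda=\lambda_1$. In the limit $U_{\lambda_1}\le U$ outside $B_{\lambda_1}$, which is false near infinity.

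\textbf{Step 2.} If $\kappa$ is small, there are no two bubbles $(\xi,\mu)$, $(\xi',\mu')$ with $|\xi-\xi'|\le20\kappa\max\{d(\xi),d(\xi')\}$ and $\mu+\mu'=o(|\xi-\xi'|)$.

Suppose there are, with $\Lambda\le\Lambda'$. The source $f(u)$ has masses at least $(c_N-o(1))\Lambda$ and $(c_N-o(1))\Lambda'$ in disjoint balls of radius $o(|\xi-\xi'|)$ around $\xi$ and $\xi'$. For $z$ in these balls and $|x-\xi|=\sqrt\kappa\,d(\xi)$, we have $G(x,z)\ge(1-C\sqrt\kappa)S(x-\xi)$ with $C=C(N)$. On this sphere, therefore, $u(x)\ge(2-C\sqrt\kappa-o(1))c_N\Lambda S(x-\xi)$. This contradicts \eqref{min}.

\textbf{Step 3.} The function $|x-\xi|u(x)^{(p-2)/2}$ is bounded in $B(\xi,10\kappa d(\xi))$. Otherwise \eqref{select} with $\rho=|x-\xi|/2$ produces a second bubble excluded by Step 2. So $f(u)/u\le C|x-\xi|^{-2}$ in this ball. Harnack's inequality on spheres and \eqref{min} complete the proof.
\end{proof}

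\begin{Prop}\label{structure}
Let $M\to\infty$ be any sequence. There is a finite, possibly empty, family of bubbles $(\xi_i,\mu_i)$ of $u$ with the following properties, uniformly in $i$. With $d_i=d(\xi_i)$, the closed balls $\mathcal B_i=\overline B(\xi_i,\kappa d_i)$ are disjoint, and
\begin{equation}\label{struct}
u\le Cu_{\xi_i,\mu_i}\ \text{ in }3\mathcal B_i,\qquad u^{p-2}\le M^2d^{-2}\ \text{ outside }\bigcup_i\tfrac12\mathcal B_i.
\end{equation}
\end{Prop}

\begin{proof}
Let $\mathcal M=\{x:d(x)u(x)^{(p-2)/2}\ge M\}$, a compact subset of $\Omega$. By \eqref{select}, each $x\in\mathcal M$ has a bubble $(\xi_x,\mu_x)$ with $|\xi_x-x|\le d(x)/\sqrt M$, uniformly in $x$. Choose a maximal subfamily for which the balls $\mathcal B_i$ are disjoint. Then $\mathcal M\subset\bigcup3\mathcal B_i$. Lemma \ref{upper} gives the first inequality in \eqref{struct}. It also shows that $d\,u^{(p-2)/2}=o(1)$ on $3\mathcal B_i\setminus\frac12\mathcal B_i$, which gives the second.
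\end{proof}

We do not assume that the number of bubbles is bounded.

\section{Asymptotic uniqueness}\label{S3}

\subsection{One-bubble solutions}

\begin{Prop}\label{convex}
Let $(\xi,\mu)$ be balanced and let $X=e+ax$ be nonzero. If $D_XE(\xi,\mu)=0$, then $D_X^2E(\xi,\mu)>0$.
\end{Prop}

\begin{proof}
Write $u=u_{\xi,\mu}$, $\varrho=-\Delta u$, $B=B(\xi,d(\xi)/2)$ and $I=\int_\Omega\Gamma(u)$. Since the pair is balanced and $D_XE=0$,
\begin{equation}\label{bal}
I=(1+o(1))I_\xi\sim\Lambda^2,\qquad\frac12\int_{\partial\Omega}|\nabla u|^2X\cdot\nu=aI.
\end{equation}
From \eqref{t1} and Proposition \ref{profile},
\begin{equation}\label{rho}
\int_\Omega\varrho\sim\Lambda,\qquad\int_B|x-\xi|\varrho=o(\Lambda),\qquad\varrho\le o(\Lambda)e^{-c|x-\xi|}\ \text{ in }\Omega\setminus B.
\end{equation}
Put $\|\zeta\|^2=\int_\Omega|\nabla\zeta|^2+\int_B\zeta^2$, and let $v$ be as in \eqref{veq}. If $a=0$ and $v=0$, then $e\cdot\nu\equiv0$ and $X=0$. We may therefore normalize $X$ so that
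\begin{equation}\label{norm}
\|v\|^2+a^2\Lambda^2=1.
\end{equation}

\textbf{Step 1.} We show that
\begin{equation}\label{lower}
a\int_\Omega\Gamma'(u)v=o(1),\qquad\int_\Omega f'(u)v^2=o(1).
\end{equation}
By \eqref{t1}, $\Gamma(u)/u^2\le o(1)|x-\xi|^{-2}e^{-c|x-\xi|}$. Since $u\Gamma'(u)\le C\Gamma(u)$, the Cauchy-Schwarz inequality and Lemma \ref{hardy} give
\[
\Big|\int_\Omega\Gamma'(u)\zeta\Big|\le o(\Lambda)\|\zeta\|\quad\text{for all }\zeta\in H^1(\Omega).
\]
This proves the first assertion. It also shows that the term $a\Gamma'(u)$ disappears when we pass to the limit in the equation for $\mu^\beta v(\xi+\mu y)$. On expanding balls these functions are bounded in $L^{2^*}$, with gradients bounded in $L^2$. The rescaled multipliers are bounded, because the $\chi_l$ are linearly independent. By Lemma \ref{kernel}(1), every weak limit vanishes. Hence $\int_{B(\xi,L\mu)}f'(u)v^2=o(1)$ for fixed $L$. The rest of the integral is at most $C(L^{-1}+\varepsilon)$, by \eqref{t1} and Lemma \ref{hardy}.

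\textbf{Step 2.} We differentiate \eqref{DE} and use $D_Xu=v-T_Xu$:
\[
D_X^2E=\int_{\partial\Omega}v\,\partial_\nu v-\int_{\partial\Omega}(X\cdot\nabla u)\,\partial_\nu T_Xu-a\int_\Omega\Gamma'(u)v+a\int_\Omega\Gamma'(u)T_Xu.
\]
By \eqref{veq} and \eqref{lower}, the first term is $\int_\Omega|\nabla v|^2+o(1)$ and the third is $o(1)$. By Lemma \ref{boundary} and \eqref{bal}, the second term, with its sign, equals
\[
K(X,X)-\frac a2\int_{\partial\Omega}|\nabla u|^2X\cdot\nu=K(X,X)-a^2I,
\]
where $K$ is the nonnegative form \eqref{K}. The fourth term is $a^2\int_\Omega(\beta u\Gamma'(u)-N\Gamma(u))\ge-\gamma_0a^2I$. Thus
\begin{equation}\label{second}
D_X^2E\ge\Theta-(1+\gamma_0)a^2I+o(1),\qquad\Theta:=\int_\Omega|\nabla v|^2+K(X,X).
\end{equation}

\textbf{Step 3.} We show that
\begin{equation}\label{CS}
\Theta\ge(N-1)a^2I+o(1).
\end{equation}
For a field $X'=e'+a'x$, let $v_{X'}$ be the harmonic function with boundary values $X'\cdot\nabla u$. The symmetric bilinear form
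\[
Q(X',X'')=\int_\Omega\nabla v_{X'}\cdot\nabla v_{X''}+K(X',X'')
\]
is nonnegative. By Dirichlet's principle, $\|\nabla v_X\|_2\le\|\nabla v\|_2\le1$ and $Q(X,X)\le\Theta$.

Take $Y=x-\xi$ and $Z=Y\cdot\nabla u+(N-2)u$. Then $-\Delta Z=\operatorname{div}(\varrho Y)$, while $Z=v_Y$ and $\varrho=0$ on $\partial\Omega$. Green's formula gives
\[
\int_{\partial\Omega}v_{X'}\,\partial_\nu(Z-v_Y)=\int_\Omega\varrho\,Y\cdot\nabla v_{X'}.
\]
We evaluate $\int_{\partial\Omega}v_{X'}\partial_\nu Z$ by Lemma \ref{boundary}, and obtain
\[
Q(X',Y)=\frac{N-1}2\int_{\partial\Omega}|\nabla u|^2X'\cdot\nu-\int_\Omega\varrho\,Y\cdot\nabla v_{X'}.
\]
By \eqref{rho} and interior estimates for harmonic functions, the last integral is $o(\Lambda)\|\nabla v_{X'}\|_2$. Choosing $X'=Y$ and $X'=X$, we find
\[
Q(Y,Y)=(N-1+o(1))I,\qquad Q(X,Y)=(N-1)aI+o(\Lambda).
\]
The Cauchy-Schwarz inequality for $Q$ gives \eqref{CS}.

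\textbf{Step 4.} We show that $\Theta\ge c$. Suppose that $\Theta\to0$ along a subsequence. Then $\|\nabla v\|_2\to0$, and $a\Lambda\to0$ by \eqref{CS}. By Green's formula and \eqref{bal},
\[
\int_\Omega\varrho\,v_X=-2aI=o(\Lambda).
\]
By \eqref{rho} and Lemma \ref{hardy}, $\int_\Omega\varrho\,|v_X-v_X(\xi)|=o(\Lambda)$. Hence $v_X(\xi)\to0$, and so $\|v_X\|\to0$. Sobolev's inequality for $v-v_X\in H^1_0(\Omega)$ gives $\|v\|\to0$. This contradicts \eqref{norm}.

Finally, \eqref{second}, \eqref{CS} and \eqref{gamma} give
\[
D_X^2E\ge\frac{N-2-\gamma_0}{N-1}\,\Theta+o(1)>0.\qedhere
\]
\end{proof}

\begin{Cor}\label{mono}
Let $(\xi,\mu)$ be concentrated, and suppose that $\mu\partial_\mu E\ge-\eta$ with $0\le\eta=o(I_\xi)$. Then
\[
I_P-\int_\Omega\Gamma(u_{\xi,\mu})\ge-2\eta.
\]
If $(\xi,\mu)$ is a critical point of $E$, then $(\xi,\mu)=(P,\mu_P)$.
\end{Cor}

\begin{proof}
Write $I=\int_\Omega\Gamma(u_{\xi,\mu})$. We may assume $I_P\le I$; at a critical point equality holds by \eqref{DE2}. Then $I_P\le I\le(1+o(1))I_\xi$. On the other hand,
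\[
(\xi-P)\cdot\nabla R(\xi)\ge R(\xi)-R(P)\ge-o(R(\xi)).
\]
By \eqref{IP}, it follows that $R(\xi)=(1+o(1))R(P)$ and $I=(1+o(1))I_\xi$. By \eqref{Gam}, the pair $(\xi,\mu)$ is balanced.

Suppose that $(\xi,\mu)\ne(P,\mu_P)$. Put $a=\mu/\mu_P-1$ and $X(x)=\xi-P+a(x-P)$. Along the segment $t\mapsto(1-t)(P,\mu_P)+t(\xi,\mu)$ we have $D_X=(1+at)\frac d{dt}$. The function $t\mapsto D_XE$ vanishes at $t=0$. By Proposition \ref{convex}, it has positive derivative at each of its zeros. So it is positive at $t=1$, that is,
\[
(\xi-P)\cdot\nabla_\xi E+(\mu-\mu_P)\partial_\mu E>0.
\]
In particular $(\xi,\mu)$ is not critical. By \eqref{DE2}, $I_P-I>\mu_P\partial_\mu E\ge-2\eta$.
\end{proof}

\subsection{Arbitrary solutions}
Let $u$ be any solution of \eqref{P}. We apply Proposition \ref{structure} with a sequence $M\to\infty$ that will be fixed in Claim \ref{cl4}. Write $u_i=u_{\xi_i,\mu_i}$ and $k^i=k(\xi_i,\mu_i)$, let $A_i,\Lambda_i$ be the corresponding amplitudes, and set
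\[
m_i=\max_{\partial\mathcal B_i}|u-u_i|.
\]
All estimates below are uniform in $i$. By Proposition \ref{profile} and \eqref{struct},
\begin{equation}\label{size}
u_i\sim\Lambda_id_i^{2-N}=o(A_i)\ \text{ on }2\mathcal B_i\setminus\tfrac12\mathcal B_i,\qquad m_i\le C\Lambda_id_i^{2-N}.
\end{equation}

\begin{Claim}\label{cl1}
We have
\[
\sup_{\mathcal B_i}|u-u_i|+A_i|k^i|\le Cm_i,\qquad
-A_ik^i_0\ge\beta c_N\min_{\partial\mathcal B_i}(u-u_i)-o(m_i).
\]
\end{Claim}

\begin{proof}
Let $\mathcal N$ be the left side of the first inequality. We may assume $\mathcal N>0$. In the ball $|y|\le\kappa d_i/\mu_i$, the function $\zeta(y)=\mathcal N^{-1}(u-u_i)(\xi_i+\mu_iy)$ satisfies
\[
-\Delta\zeta=\tilde V\zeta-\mathcal N^{-1}A_i\sum k_l^i\chi_l,\qquad|\zeta|\le1,\qquad\int\chi_l\zeta=0.
\]
Here $0\le\tilde V\le CV$ by \eqref{struct}, and $\tilde V\to(2^*-1)U^{2^*-2}$ locally uniformly. Split $\zeta$ into the harmonic extension of its boundary values and a Green potential. Along a subsequence, the harmonic parts converge locally to a constant $\zeta_\infty$. By \eqref{t1}, $\zeta$ converges locally to a solution of \eqref{inteq} with this constant.

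If $m_i=o(\mathcal N)$, then $\zeta_\infty=0$. By Lemma \ref{kernel}, $\zeta\to0$ locally and $A_i|k^i|=o(\mathcal N)$. Then \eqref{t1} gives $\sup|\zeta|\to0$, contrary to the definition of $\mathcal N$. So $\mathcal N\le Cm_i$. The second inequality follows from Lemma \ref{kernel}(2) and the minimum principle for the harmonic part.
\end{proof}

If some $m_i$ vanishes, then $k^i=0$ and $u=u_i$ in $\mathcal B_i$. Positive solutions are analytic, so $u=u_i$ in $\Omega$. By Corollary \ref{mono}, $u=u_{P,\mu_P}$. It remains to derive a contradiction from
\begin{equation}\label{pos}
m_i>0\quad\text{for every }i,
\end{equation}
which includes the case of an empty family. We assume \eqref{pos} from now on.

\begin{Claim}\label{cl2}
There are numbers $\theta_i$ with $0\le1-\theta_i\le Cm_i/A_i=o(1)$ such that
\[
\psi:=u-\sum_i\theta_iu_i
\]
is nonnegative and superharmonic.
\end{Claim}

\begin{proof}
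Put $e_i=m_i/A_i>0$ and $\varrho_i=-\Delta u_i$. Let $t\ge0$ be the least number such that
\[
u\ge\sum_ia_iu_i\ \text{ in }\Omega,\qquad a_i:=(1-te_i)_+.
\]
Fix a large $L$ and let $\mathcal C_i=B(\xi_i,L\mu_i)$. Let $z_i=\sum_{j\ne i}a_ju_j$. On $\partial\mathcal B_i$, by \eqref{size},
\[
z_i\le u-a_iu_i\le m_i+te_iu_i\le(1+o(1)t)m_i.
\]
In $\mathcal B_i$, the function $z_i$ is comparable to the harmonic function $\sum_{j\ne i}a_j\Lambda_jG(\cdot,\xi_j)$. So $z_i\le C(1+o(1)t)m_i$ there. With Claim \ref{cl1}, this gives
\[
u-z_i\ge\big(1-C_L(1+o(1)t)e_i\big)u_i\quad\text{in }\mathcal C_i.
\]

Define $\varrho_i'=f(u-z_i)$ in $\mathcal C_i$ and $\varrho_i'=f(a_iu_i)$ elsewhere. These functions are nonnegative. Since $f$ is superadditive and the $\mathcal C_i$ are disjoint, $f(u)\ge\sum_i\varrho_i'$. We have $f(as)\ge a^{p-1}f(s)$ for $0\le a\le1$. Also $f(u_i)=\varrho_i$ outside $\mathcal C_i$, and $f(u_i)\ge(1-Ce_i)\varrho_i$ in $\mathcal C_i$ by Claim \ref{cl1}. Hence
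\begin{equation}\label{source}
\varrho_i'\ge\varrho_i-C_L(1+o(1)t)e_i\varrho_i-Cte_i\varrho_i\one_{\Omega\setminus\mathcal C_i}.
\end{equation}
By \eqref{t2}, the Green potential of $\varrho_i\one_{\Omega\setminus\mathcal C_i}$ is at most $C(L^{-1}+\varepsilon)u_i$. Choose first $L$ and then $n$ large. The Green potential of $\varrho_i'$ is then at least $(1-(C_L+t/2)e_i)_+u_i$. Summing over $i$ and using the minimality of $t$, we get $t\le C_L+t/2$.

Thus $t\le2C_L$, and \eqref{source} gives $-\Delta u\ge\sum_i(1-Ce_i)\varrho_i$. Take $\theta_i=1-Ce_i$.
\end{proof}

The functions $w_i:=u-\theta_iu_i$ are also nonnegative and superharmonic. On $\partial\Omega$, the gradients of $u$, $u_i$, $w_i$ and $\psi$ are all nonnegative multiples of $-\nu$. Therefore
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma&:=\frac12\int_{\partial\Omega}|\nabla u|^2(x-P)\cdot\nu-\sum_i\theta_i^2I_P(\xi_i,\mu_i)\\
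&\phantom{:}=\frac12\int_{\partial\Omega}\Big(\sum_i\theta_i|\nabla u_i||\nabla w_i|+|\nabla u||\nabla\psi|\Big)(x-P)\cdot\nu.
\end{aligned}
\end{equation}
By convexity, $(x-P)\cdot\nu\ge d(P)\ge c$. As in Lemma \ref{flux}, $\bar\phi(x)$ denotes the mean of $\phi$ over $B(x,d(x)/2)$.

\begin{Claim}\label{cl3}
We have $\sum_i\Lambda_im_i\le C\Sigma$, and
\[
\int_\Omega\Gamma(u_i)-\theta_i^2I_P(\xi_i,\mu_i)\le o(\Lambda_im_i).
\]
\end{Claim}

\begin{proof}
In $2\mathcal B_i\setminus\frac12\mathcal B_i$, the function $u-u_i=w_i-(1-\theta_i)u_i$ solves a linear equation with potential bounded by $Cd_i^{-2}$. There $(1-\theta_i)u_i=o(m_i)$ by \eqref{size}. The local $L^1$--$L^\infty$ estimate gives $m_i\le C\bar w_i(\xi_i)+o(m_i)$. Since $\bar u_i(\xi_i)\ge c\Lambda_id_i^{2-N}$ and $d_i\le1$, \eqref{flux1} yields
\[
\Lambda_im_i\le C\int_{\partial\Omega}|\nabla u_i||\nabla w_i|.
\]
Summing over $i$ proves the first assertion.

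On $\partial\mathcal B_i$ we have $u-u_i\ge-(1-\theta_i)u_i\ge-o(m_i)$. Claim \ref{cl1} and \eqref{mult} then give
\[
\mu_i\partial_\mu E(\xi_i,\mu_i)\ge-o(\Lambda_im_i).
\]
By \eqref{size} and \eqref{IP}, $\Lambda_im_i\le C\Lambda_i^2d_i^{2-N}\sim I_{\xi_i}$. So Corollary \ref{mono} applies, and $\int_\Omega\Gamma(u_i)-I_P(\xi_i,\mu_i)\le o(\Lambda_im_i)$. Finally, $\int_\Omega\Gamma(u_i)\le CI_{\xi_i}$ by \eqref{DE2}, so
\[
(1-\theta_i^2)\int_\Omega\Gamma(u_i)\le C\frac{m_i}{A_i}\Lambda_i^2d_i^{2-N}=o(\Lambda_im_i).\qedhere
\]
\end{proof}

\begin{Claim}\label{cl4}
If $M\to\infty$ slowly enough, then $\displaystyle\int_\Omega\Gamma(u)-\sum_i\int_\Omega\Gamma(u_i)\le o(\Sigma)$.
\end{Claim}

\begin{proof}
By \eqref{t1}, $\int_\Omega\Gamma'(u_i)\le C(\tau+\varepsilon)\Lambda_i$. With \eqref{struct} and Claims \ref{cl1} and \ref{cl3}, this gives
\[
\sum_i\int_{\mathcal B_i}\big(\Gamma(u)-\Gamma(u_i)\big)\le o(1)\sum_i\Lambda_im_i=o(\Sigma).
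\]

It remains to consider $\Omega'=\Omega\setminus\bigcup\mathcal B_i$. If $x_i\ge0$, $\sum x_i\le1$ and $2\le s\le2^*$, then
\[
\sum(x_i^2-x_i^s)\le C\sum x_i(1-x_i)\le C\Big(1-\sum x_i^2\Big),
\]
so $1-\sum x_i^s\le C(1-\sum x_i^2)$. We apply this with $x_i=\theta_iu_i/u$ and $s=p,q$. By \eqref{struct}, in $\Omega'$,
\[
\Gamma(u)-\sum_i\Gamma(u_i)\le C\frac{\Gamma(u)}{u^2}\Big(u^2-\sum_i\theta_i^2u_i^2\Big)
\le\frac{C(\tau+\varepsilon)M^2}{d^2}\Big(\sum_i\theta_iu_iw_i+u\psi\Big).
\]
For $x\in\Omega'$ and a small fixed $c$, the ball $B(x,cd(x))$ meets none of the $\frac12\mathcal B_i$. In this ball $f(u_i)/u_i\le Cd(x)^{-2}$ and $f(u)/u\le CM^2d(x)^{-2}$. By Harnack's inequality, $u_i(x)\le C\bar u_i(x)$ and $u(x)\le C(M)\bar u(x)$. Now \eqref{flux2} and \eqref{Sigma} give
\[
\int_{\Omega'}\Big(\Gamma(u)-\sum_i\Gamma(u_i)\Big)\le C(\tau+\varepsilon)M^2C(M)\,\Sigma.
\]
We choose $M\to\infty$ so that $(\tau+\varepsilon)M^2C(M)\to0$.
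\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{exist} provides the solution $u_{P,\mu_P}$. Any other solution $u$ satisfies \eqref{pos}. Then $\Sigma>0$: this follows from Claim \ref{cl3} if the family of bubbles is nonempty, and from Hopf's lemma if it is empty. The Poho\v{z}aev identity \eqref{poh} for $u$, with $X=x-P$, gives
\[
\Sigma=\Big(\int_\Omega\Gamma(u)-\sum_i\int_\Omega\Gamma(u_i)\Big)+\sum_i\Big(\int_\Omega\Gamma(u_i)-\theta_i^2I_P(\xi_i,\mu_i)\Big).
\]
By Claims \ref{cl3} and \ref{cl4}, the right side is at most $o(\Sigma)$. This is a contradiction.
\end{proof}

Corollary \ref{C1} follows by taking $\varepsilon=0$ and any fixed admissible $q>2$.

\section{Asymptotic nondegeneracy}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
We work at $(\xi,\mu)=(P,\mu_P)$, where $k=0$ and $u=u_{P,\mu_P}$. Let $\phi$ solve \eqref{lin}. Then $\phi\in C^1(\overline\Omega)$. By \eqref{veq},
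\[
\int\chi_l^{\xi,\mu}D_Xu=-\int\chi_l^{\xi,\mu}T_Xu.
\]
Since $\tilde u\to U$ locally, these $N+1$ numbers define a linear isomorphism from the space of fields $X=e+ax$ onto $\R^{N+1}$. Choose $X$ so that $\phi-D_Xu$ is orthogonal to every $\chi_l^{\xi,\mu}$.

Because $k=0$, differentiating \eqref{prof} gives
\[
(-\Delta-f'(u))D_Xu=A\mu^{-2}\sum(D_Xk_l)\chi_l^{\xi,\mu}.
\]
After rescaling, $(D_Xu-\phi,D_Xk)$ thus lies in the kernel of \eqref{border}, with $\tilde u$ in place of $W$. Hence $\phi=D_Xu$ and $D_Xk=0$.

By the first equality in \eqref{DE}, $D_XE$ is a linear combination of the $k_l$ with $C^1$ coefficients. So $D_XE=D_X^2E=0$. Proposition \ref{convex} forces $X=0$, and then $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $y\in\Omega$ and $e\ne0$, and let $u=G(\cdot,y)$. The function $v=e\cdot(\nabla_x+\nabla_y)G(\cdot,y)$ is harmonic in $\Omega$ and equals $e\cdot\nabla u$ on $\partial\Omega$. We differentiate the second identity in \eqref{BP} and apply Lemma \ref{boundary} with $X=Y=e$:
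\[
D^2R(y)(e,e)=2\int_{\partial\Omega}(e\cdot\nabla u)\,\partial_\nu(v-e\cdot\nabla u)=2\int_\Omega|\nabla v|^2+2K(e,e).
\]
Here $K(e,e)\ge0$. The function $v$ is not constant, because its boundary values $(e\cdot\nu)\partial_\nu u$ change sign. So $D^2R(y)(e,e)>0$. Since $R\to\infty$ at $\partial\Omega$, the last assertion follows.
\end{proof}

\section{Appendix}

Throughout, $\Omega$ is a smooth bounded convex domain. In Lemmas \ref{green}--\ref{hardy} its inradius is one, and the constants do not depend on $\Omega$.

\subsection{Green function and Robin function}
We use the classical identities of Brezis and Peletier \cite{BPe}: for $y\in\Omega$,
\begin{equation}\label{BP}
\int_{\partial\Omega}|\nabla_xG(x,y)|^2(x-y)\cdot\nu=(N-2)R(y),\qquad
\int_{\partial\Omega}|\nabla_xG(x,y)|^2\nu=\nabla R(y).
\end{equation}

\begin{Lem}\label{green}
We have $R\sim d^{2-N}$, and for $x\ne y$,
\[
-(x-y)\cdot\nabla_xG(x,y)\ge(N-2)G(x,y),\qquad G(x,y)\le C|x-y|^{2-N}e^{-c|x-y|}.
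\]
\end{Lem}

\begin{proof}
For the first assertion, compare $\Omega$ with $B(y,d(y))$ and with a supporting half-space. The function $(x-y)\cdot\nabla_xG+(N-2)G$ is harmonic in all of $\Omega$ and nonpositive on $\partial\Omega$, which gives the second.

Extended by zero, $G(\cdot,y)$ is subharmonic away from $y$. For $x\in\Omega$, a fixed fraction of $B(x,2)$ lies outside $\Omega$. So $G(x,y)\le\theta\sup_{B(x,2)}G(\cdot,y)$ for $|x-y|\ge3$, with $\theta=\theta(N)<1$. Iterate this and use $G(x,y)\le S(x-y)$.
\end{proof}

\subsection{Some elliptic estimates}

\begin{Lem}\label{flux}
Let $\phi,\psi\in C^1(\overline\Omega)$ be nonnegative, superharmonic and zero on $\partial\Omega$. Let $\bar\phi(x)$ be the mean of $\phi$ over $B(x,d(x)/2)$. Then
\begin{gather}
\bar\phi(x)\bar\psi(x)d(x)^{N-3}\le C\int_{\partial\Omega\cap B(x,3d(x))}|\nabla\phi||\nabla\psi|,\label{flux1}\\
\int_\Omega\frac{\bar\phi\,\psi}{d^2}\le C\int_{\partial\Omega}|\nabla\phi||\nabla\psi|.\label{flux2}
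\end{gather}
\end{Lem}

\begin{proof}
Write $d=d(x)$. By the weak Harnack inequality, $\phi\ge c\bar\phi(x)$ in $B(x,d/2)$. Comparison with $G(\cdot,x)$ outside this ball gives $|\nabla\phi|\ge c\bar\phi(x)d^{N-2}|\nabla G(\cdot,x)|$ on $\partial\Omega$, and likewise for $\psi$.

By convexity, the set $\partial\Omega\cap B(x,3d)$ has area at most $Cd^{N-1}$. Its harmonic measure from $x$ is at least $c$. Indeed, the harmonic measure of its complement, extended by zero, is subharmonic in $B(x,3d)$ and vanishes on a fixed fraction of that ball. By the Cauchy-Schwarz inequality, the integral of $|\nabla G(\cdot,x)|^2$ over this set is at least $cd^{1-N}$. This proves \eqref{flux1}.

Multiply \eqref{flux1} by $d(x)^{1-N}$ and integrate in $x$. For $z\in\partial\Omega$,
\[
\int_{\{|x-z|\le3d(x)\}}d(x)^{1-N}dx\le C\int_{B(z,3)}|x-z|^{1-N}dx\le C.
\]
This gives \eqref{flux2} with $\bar\psi$ in place of $\psi$. By the weak Harnack inequality, $\bar\phi\le C\bar\phi(x)$ in $B(x,d/2)$. Fubini's theorem then gives $\int_\Omega\bar\phi\psi d^{-2}\le C\int_\Omega\bar\phi\bar\psi d^{-2}$.
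\end{proof}

\begin{Lem}\label{hardy}
Let $c>0$, $d(\xi)\ge c$ and $B=B(\xi,d(\xi)/2)$. For $\zeta\in H^1(\Omega)$,
\[
\int_\Omega\frac{e^{-c|x-\xi|}}{|x-\xi|^2}\,\zeta^2\le C(N,c)\Big(\int_\Omega|\nabla\zeta|^2+\int_B\zeta^2\Big).
\]
\end{Lem}

\begin{proof}
On $B$ this is Hardy's inequality. Let $b=d(\xi)/2$. Along each ray from $\xi$, for $r>b$ with $\xi+r\omega\in\Omega$,
\[
\zeta(\xi+r\omega)^2\le2\zeta(\xi+b\omega)^2+C\int_b^r|\nabla\zeta(\xi+s\omega)|^2s^{N-1}ds.
\]
Integrate against $r^{N-3}e^{-cr}dr\,d\omega$ and use the trace inequality on $B$.
\end{proof}

\subsection{Poho\v{z}aev type identities}
Let $u\in C^2(\overline\Omega)$ be nonnegative and zero on $\partial\Omega$, and let $X=e+ax$. The Poho\v{z}aev identity reads
\begin{equation}\label{poh}
\int_\Omega(-\Delta u-f(u))(X\cdot\nabla u+a\beta u)=a\int_\Omega\Gamma(u)-\frac12\int_{\partial\Omega}|\nabla u|^2X\cdot\nu.
\end{equation}
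Let $\II\ge0$ be the second fundamental form of $\partial\Omega$, and let $X^\top$ be the tangential part of $X$. Define the nonnegative symmetric form
\begin{equation}\label{K}
K(X,Y)=\frac12\int_{\partial\Omega}|\nabla u|^2\Big((\operatorname{tr}\II)(X\cdot\nu)(Y\cdot\nu)+\II(X^\top,Y^\top)\Big).
\end{equation}

\begin{Lem}\label{boundary}
Let $u$ be $C^2$ near and up to $\partial\Omega$, with $u=\Delta u=0$ on $\partial\Omega$. For $X=e+ax$ and $Y=e'+bx$,
\[
\int_{\partial\Omega}(X\cdot\nabla u)\,\partial_\nu(Y\cdot\nabla u)=-K(X,Y)-\frac{(N-3)b}2\int_{\partial\Omega}|\nabla u|^2X\cdot\nu.
\]
\end{Lem}

\begin{proof}
Put $m=\partial_\nu u$. On $\partial\Omega$ we have $X\cdot\nabla u=mX\cdot\nu$ and $D^2u(\nu,\nu)=-m\operatorname{tr}\II$. Hence
\[
\partial_\nu(Y\cdot\nabla u)=bm-(\operatorname{tr}\II)(Y\cdot\nu)m+Y^\top\cdot\nabla m.
\]
Multiply by $mX\cdot\nu$. Then integrate the term $\frac12(X\cdot\nu)Y^\top\cdot\nabla m^2$ by parts on $\partial\Omega$, using
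\[
\operatorname{div}_{\partial\Omega}\big((X\cdot\nu)Y^\top\big)=\II(X^\top,Y^\top)+(X\cdot\nu)\big((N-1)b-(\operatorname{tr}\II)\,Y\cdot\nu\big).\qedhere
\]
\end{proof}

\subsection{Kernel of the linearized operator}
Let $V_0=(2^*-1)U^{2^*-2}$. By \cite{BE}, the solutions of $-\Delta\phi=V_0\phi$ in $\mathcal D^{1,2}(\R^N)$ are the linear combinations of $Z_0,\dots,Z_N$.

\begin{Lem}\label{kernel}
\begin{enumerate}
\item Let $\phi\in\mathcal D^{1,2}(\R^N)$ satisfy $-\Delta\phi=V_0\phi+\sum k_l\chi_l$ and $\int\chi_l\phi=0$ for all $l$. Then $k=0$ and $\phi=0$.
\item Let $\phi$ be bounded, and suppose that for a constant $\phi_\infty$,
\begin{equation}\label{inteq}
\phi=\phi_\infty+S*\Big(V_0\phi+\sum k_l\chi_l\Big).
\end{equation}
Then $k_0=\beta c_N\phi_\infty$. If $\phi_\infty=0$, then $\phi\in\mathcal D^{1,2}(\R^N)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), testing with $Z_l$ gives $k_l=0$. So $\phi$ is a combination of the $Z_l$, and it vanishes by the choice of the $\chi_l$.

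For (2), multiply \eqref{inteq} by $V_0Z_0$, integrate, and use $S*(V_0Z_0)=Z_0$. This gives $k_0=-\phi_\infty\int V_0Z_0=\beta c_N\phi_\infty$. If $\phi_\infty=0$, iterating \eqref{inteq} with $V_0\le C(1+|y|)^{-4}$ gives $|\phi|\le CU$, and hence $\phi\in\mathcal D^{1,2}(\R^N)$.
\end{proof}

\end{document}
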